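\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1.15in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}

\begin{document}
\title{Intermediated Implementation\\ without Knowledge of the Economy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A principal reaches consumers only through intermediaries. She observes sales but not prices, and she does not know preferences, costs or the distribution of types. We characterize what she can implement in every subgame perfect equilibrium when at least two intermediaries know the economy. A rule whose allocations are incentive compatible, individually rational and free of indifference cycles is implementable if and only if it treats alike any two economies whose demand and profit curves agree up to a relabeling of prices. The result allows income effects, multidimensional types, adverse selection and any degree of market power. It rests on the fact that a hidden price is revealed by the cost of paying consumers to turn it down. With identical intermediaries, the same idea yields a short auction that uses only a head count and attains the second best in every equilibrium. No one-shot policy can do this in general.

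\bigskip
\noindent Keywords: full implementation; vertical control; adverse selection; prior-free regulation.

\noindent JEL codes: D47, D82, I13, L42, L51.
\end{abstract}

\section{Introduction}\label{s:intro}

How much does a principal lose when intermediaries set prices that she cannot see? A car manufacturer counts the cars that leave each dealership but does not control what customers pay. A health authority counts enrollment in each plan but may be unable to verify premiums net of discounts. Each also knows far less about the market than the firms that operate in it.

Li and Xing (2020) formalize the first difficulty as the problem of \emph{intermediated implementation}. They show that requiring intermediaries to sell the right mix of goods sustains any incentive compatible and individually rational (IC-IR) allocation as an equilibrium, even under adverse selection. Their main theorems assume that the principal knows the economy, that utility is quasi-linear, and that intermediaries are identical Bertrand competitors. They obtain only partial implementation when the type distribution is unknown, and they leave differentiated intermediaries for future work.

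This paper removes all three assumptions and gives a necessary and sufficient condition for full implementation. The principal may collect messages, order the intermediaries' moves, withhold products and charge fees that depend on sales. She never observes a price or a profit, and she never deals with an agent.

Theorem \ref{t:main} says that she can implement a target rule if and only if it is \emph{neutral}: it does not distinguish between economies whose demand and profit curves coincide once each product's price is relabeled. The restriction is mild. Consider any objective that depends on total profit and on the joint distribution of products and utilities. Its optimum can be selected neutrally, so the principal does as well as if she knew the economy and owned the intermediaries. In the quasi-linear environment of Li and Xing, when only the type distribution is unknown, every rule is neutral provided distinct types have distinct valuations. Throughout, target allocations must be free of indifference cycles, which is the general form of their condition (DU).

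The key step is a way to audit a price without seeing it. Suppose a dealer has posted a price, and the manufacturer offers him a bounty for paying all customers to walk away from that offer. The higher his price, the less he must pay them. Whether he takes the bounty therefore reveals his price, and whether the customers walked away shows up in sales. Cash costs the same whoever receives it, so adverse selection does not contaminate the test. Once prices can be audited, reports about demand and profits can be tested too. No test takes place on the equilibrium path.

The policy behind Theorem \ref{t:main} is elaborate, because it must handle every neutral rule. For welfare maximization with identical intermediaries, Theorem \ref{t:auction} gives a simple one. Intermediaries bid for the market by promising a fee and a distribution of consumer surplus. A rival may then buy out the winner's customers and is reimbursed at the promised values. Under a regularity condition, every equilibrium, pure or mixed, attains the second best. Example \ref{e:oneshot} shows that sequential moves cannot be dispensed with.

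\subsection{Related Literature}

\paragraph{Adverse selection} Following Rothschild and Stiglitz (1976), several papers restore constrained efficiency by changing the rules of competition. Bisin and Gottardi (2006), Netzer and Scheuer (2014) and Diasakos and Koufopoulos (2018) do so with two risk types. Hammond (2005) imposes a universal service requirement, and Dosis (2016) obliges firms to offer one another's public menus. Both devices require contract terms to be verifiable. We allow general types, let the principal choose the objective, and use no information on prices.

\paragraph{Regulation and delegation} Bhaskar, McClellan and Sadler (2023), Thereze and Vaidya (2025) and M\"akimattila (2026) study principals who can restrict or mandate the contracts that a firm offers. Guo and Shmaya (2025) study a regulator who has no prior but observes prices. In those papers one firm has private information, whereas here two firms share it. Our auction combines the franchise bidding of Demsetz (1968), the scoring of Che (1993), the surplus subsidy of Loeb and Magat (1979) and the self-assessment of Harberger (1965). The first three require the principal to observe the terms of sale or to know demand. Brynjolfsson and Zhang (2007) measure surplus by making cash-like offers directly to a sample of consumers, at a small loss of efficiency. Here such offers are made by a rival, in amounts the principal cannot see, and only off the equilibrium path.

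\paragraph{Implementation} The pattern of claim, objection and test is due to Moore and Repullo (1988). Neutrality plays a role similar to that of welfare neutrality in Maskin and Tirole (1999). Those results do not apply directly, because their mechanisms can enforce the outcomes they select. Here prices are hidden actions both on the equilibrium path and inside every test. Our contribution is the buy-out, which makes prices enforceable, together with the characterization and the auction that follow from it.

\medskip
Section \ref{s:model} sets up the model and Section \ref{s:results} states the results. Sections \ref{s:ext} and \ref{s:app} contain extensions and applications, and Section \ref{s:concl} concludes. Appendix \ref{s:proofs} contains the remaining proofs.

\section{Model}\label{s:model}

\subsection{Setup}\label{s:setup}

\paragraph{Primitives} There are $I\ge2$ intermediaries, a principal, and a unit mass of agents with unit demand. A finite set $K$ of \emph{products} is divided into disjoint sets $K_1,\dots,K_I$, and intermediary $i$ sells those in $K_i$. The same good at two dealers counts as two products. The model thus covers identical intermediaries, horizontal differentiation and exclusive territories. Since $K_i$ may be empty, it also covers a monopolist facing an informed outsider.

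An \emph{economy} is a tuple $e=(\Theta,P,u,\pi)$. Types lie in a compact metric space $\Theta$ and have a distribution $P$ with full support. A sale of product $k$ at price $y\in\R$ to type $\theta$ yields utility $u_k(y,\theta)$ and profit $\pi_k(y,\theta)$. Both functions are continuous. The map $u_k(\cdot,\theta)$ is strictly decreasing and onto $\R$, and $\pi_k(\cdot,\theta)$ is increasing and unbounded below. Not buying yields zero.

As in Li and Xing, any intermediary can offer the null good at a negative price. Such a \emph{cash offer} pays $r$ to an agent, who then buys nothing else. We measure utility in cash equivalents, so the offer yields utility $r$ and profit $-r$. To let targets include cash, we take at least one product in $K$ to be the null good, with $u_k=-y$ and $\pi_k=y$.

Intermediaries know $e$. The principal knows only that it belongs to some set $\E$.

\paragraph{Notations and assumption} The \emph{generosity} of price $y$ for product $k$ is
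\[
\phi_k(y)=\max_{\theta}u_k(y,\theta).
\]
By compactness, $\phi_k$ is a continuous decreasing bijection of $\R$. Our only assumption on $\E$ is that the principal knows a nondecreasing function $\beta$ such that
\[
|\pi_k(y,\theta)|\le\beta(\phi_k(y))\quad\text{whenever }\phi_k(y)\ge0 .
\]
This holds, for instance, in quasi-linear economies with uniformly bounded valuations and costs. Put $B=\beta(0)$. Nobody buys at a price above $\phi_k^{-1}(0)$, so no sale earns more than $B$.

We describe a price list by its generosities $m\in(\R\cup\{-\infty\})^K$, where $m_k=-\infty$ means that $k$ is not offered. A \emph{ranking} $\succ$ is a strict order on the agents' options, including not buying. Suppose each agent picks the highest-ranked of his optimal options at $m$. We write $D^e(m,\succ)\in\R^K$ for the resulting sales and $\Pi^e_i(m,\succ)$ for $i$'s profit before fees. The list $m$ is \emph{tie-free} if almost every agent has a unique optimal option, and we then omit $\succ$.

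\paragraph{Target social choice rule} An allocation assigns to each type a product and a price, or nothing. It is IC-IR exactly when it results from optimal choices from some price list. We call it \emph{acyclic} if ties are resolved by a common ranking. Allocations that agree almost everywhere are identified. A \emph{target rule} $f$ assigns to each $e\in\E$ an acyclic IC-IR allocation, with utilities below a bound $M$ that does not depend on $e$. Let $\hat\nu(e)$ be its sales and $\hat m(e)$ its price list, with unsold products not offered.

With finitely many types, a ranking exists if and only if the relation ``someone assigned to $k$ is indifferent between $k$ and $l\ne k$'' has no cycle. Under quasi-linearity, summing incentive constraints around a cycle shows that this is Li and Xing's (DU), with not buying counted as a good. The restriction cannot be dropped in general. Under private values, moving a small mass of agents around a cycle changes neither sales nor profits, so it turns any equilibrium into another one.

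\paragraph{Intermediated implementation} A \emph{policy} is a finite-horizon game form in which intermediaries send messages, post prices and make cash offers. They observe all earlier moves, and offers are binding. The principal may randomize and may withhold offers from the market. At the end, agents choose among the remaining offers, and the principal observes the sales of each offer and charges fees. Her decisions, including who moves next, may depend on messages, her own random draws and sales. They may not depend on prices, on the amounts of cash offers, or on $e$.

Equilibrium means subgame perfect equilibrium. Intermediaries may mix, provided expected payoffs are well defined, and indifferent agents may choose in any way.

\begin{defn}\label{d:impl}
A policy \emph{implements} $f$ if, in each $e\in\E$:
\begin{enumerate}[(i)]
\item every equilibrium yields, with probability one, the allocation $f(e)$ and zero net profit for each intermediary;
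\item there is an equilibrium in which, after each history, indifferent agents follow a common ranking.
\end{enumerate}
\end{defn}

Part (ii) asks for existence, and rules out policies that work only if agents break ties according to hidden costs.

\subsection{Candidate Policies}\label{s:policies}

\paragraph{Audited posting} Fix a list $m$ with coordinates in $[0,\infty)\cup\{-\infty\}$ and a \emph{stake} $L>0$. The \emph{monitor} of intermediary $i$ is intermediary $i+1$, modulo $I$.
\begin{enumerate}
\item Intermediaries $1,\dots,I$ in turn post prices for those of their products that $m$ offers.
\item For $i=1,\dots,I$ in turn, $i$'s monitor may object. To do so it names an offered product $k\in K_i$ and a bounty $\tau>0$ with $\tau\ne m_k$. If nobody objects, the prices stand and play continues.
\item The first objection ends the game with a trial, in which all products but $k$ are withheld. Intermediary $i$ either declines, and the market stays closed, or makes a cash offer $r\ge0$ alongside $k$. It \emph{clears} if a unit mass of agents takes the cash. It pays $L$ if it clears, $L+\tau$ if it declines, and $L+\tau+B+1$ if it tries and fails.
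\item The objection is upheld if $\tau<m_k$ and $i$ clears, or if $\tau>m_k$ and $i$ does not. The monitor receives $L$ if the objection is upheld and pays $L$ otherwise. Any other intermediary pays $L$.
\end{enumerate}

\paragraph{Buy-out auction} Suppose intermediaries are \emph{identical}: each $K_i$ is a copy of one set of goods, with the same utilities and profits. The principal has a welfare function $W(Q,t)$. Here $Q$ is the quantile function of agents' utilities, a bounded nondecreasing function on $(0,1]$, and $t$ is her revenue, which must be at least $\underline t$. We assume that $W$ is continuous, with the supremum norm on $Q$, nondecreasing in $Q$ and strictly increasing in $t$.
\begin{enumerate}
\item Intermediaries simultaneously abstain or bid a \emph{promise} $Q$ and a fee $t\ge\underline t$. The highest \emph{score} $W(Q,t)$ wins, with ties going to the lowest index. If all abstain, there is no trade.
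\item The winner either withdraws and pays $1$, or posts any menu it likes.
\item The winner's monitor either passes, or challenges by making a cash offer $r\ge0$.
\item Agents choose. If there was no challenge, the winner pays $t$. Otherwise the winner pays $B+2$. The monitor then receives $\mu Q(\mu)$ if a mass $\mu>0$ took its cash, and pays $1$ if $\mu=0$.
\end{enumerate}

\paragraph{Key condition} What the principal can achieve depends on which economies she can tell apart.

\begin{defn}
Economies $e$ and $e'$ are \emph{equivalent} if $D^e=D^{e'}$ and $\Pi^e_i=\Pi^{e'}_i$ for all $i$, as functions of $(m,\succ)$. A target rule is \emph{neutral} if $\hat m(e)=\hat m(e')$ and $\hat\nu(e)=\hat\nu(e')$ whenever $e$ and $e'$ are equivalent.
\end{defn}

In words, equivalent economies have the same demand and profit curves after each price $y$ in $e$ is relabeled as the equally generous price in $e'$.

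\subsection{Illustrative Example}

Half of the customers value a premium car at $100$ and a basic car at $60$. The other half value them at $50$ and $40$. Profit is price minus cost, and the manufacturer wants the prices $(60,30)$. The prices $(55,35)$ induce the same choices, strictly, and the same total profit. A quota cannot distinguish the two lists.\footnote{Li and Xing's distribution regulation is the same for these two targets, so by their Theorem 2(i) it sustains both, although (DU) holds. Their Theorem 2(ii) therefore cannot be read as pinning down prices.}

An audit can. The generosity of the basic car is $30$ at the target price and $25$ at the price $35$. Let a rival object with a bounty of $27$. A dealer who charges $35$ can pay every customer $26$ to walk away, and he gains by doing so. A dealer who charges $30$ would have to pay at least $30$, so he declines. The manufacturer needs to see only whether everyone took the cash.

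\section{Main Results}\label{s:results}

\subsection{General Targets}\label{s:general}

Our main theorem describes everything that can be implemented from sales.

\begin{thm}\label{t:main}
A target rule is implemented by some policy if and only if it is neutral.
\end{thm}

The proof builds on the following property of audited posting. Call a posted price $y_k$ \emph{honest} if $\max\{\phi_k(y_k),0\}=m_k$.

\begin{lem}\label{l:audit}
Consider audited posting of $m$ at stake $L$. Suppose that all equilibrium payoffs in the games that follow unopposed posting are below $L$, and that they are above $-L$ when all prices are honest. Then in every equilibrium, with probability one, all prices are honest and nobody objects.
\end{lem}

\paragraph{Proof sketch} Neutrality is necessary because any policy induces the same game in two equivalent economies, once prices are expressed as generosities.

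For sufficiency, each intermediary reports an economy and is held to account for the demand curve and for its own profit curve. Its monitor may object by naming a price list and a bet on sales. The list is posted under audit, and the reporter chooses whether to trade at that list and take the bet. If the reported curves are false, some list and bet make the reporter contradict its report. If they are true, none does. The principal thus learns the equivalence class of the economy, and she has its target list posted under audit. A final check on sales deals with indifferent agents.

\paragraph{Discussions} If $\E$ is a singleton, neutrality is vacuous. An informed principal can therefore fully implement any acyclic IC-IR allocation, whatever the preferences and the market structure. For a broad class of objectives, her information is worth nothing either.

\begin{cor}\label{c:opt}
Let the principal's payoff be any function of total profit and of the joint distribution of agents' chosen options and utilities. Suppose that in each $e\in\E$ it has a maximum among acyclic IC-IR allocations with utilities below $M$. Then one policy attains this maximum in every equilibrium of every economy.
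\end{cor}

Under quasi-linearity, equivalence can be stated in terms of primitives.

\begin{cor}\label{c:ql}
Suppose $u_k(y,\theta)=v_k(\theta)-y$.
\begin{enumerate}[(i)]
\item If only $P$ is unknown and distinct types have distinct valuation vectors $v(\theta)$, then every target rule is implementable, however it depends on $P$.
\item Suppose intermediaries are identical and good $x$ earns $y-c_x(\theta)$. Two economies are equivalent if and only if there is a vector $b$ such that $(v,\mathbb E[c\mid v])$ in one has the distribution of $(v+b,\mathbb E[c\mid v]+b)$ in the other.
\end{enumerate}
\end{cor}

In case (ii), the principal learns valuations and expected costs up to a single ambiguity. She cannot tell whether a good is worth a dollar more to everyone and also costs a dollar more to supply.

\subsection{Welfare Maximization}\label{s:welfare}

Now let intermediaries be identical. The \emph{second best} $W^*$ is the largest value of $W(q,\Pi)$ over IC-IR allocations with utility quantile function $q$ and total profit $\Pi\ge\underline t$. It is what the principal would get if she knew the economy and set prices herself.

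\subsubsection{One-Shot Policies}

Call a policy \emph{one-shot} if intermediaries move once and simultaneously, each sending a message and making its offers. This class contains all the policies of Li and Xing's model.

\begin{example}\label{e:oneshot}
There is one good besides the null good, and there are two equally likely types. In economy $e$ the valuations are $(4,6)$ and the costs of service are $(4,4)$. In economy $e'$ the valuations are $(8,12)$ and the costs are $(6,10)$. Let $W(Q,t)=\int_0^1Q+\frac32t$ and $\underline t=-1$.

Revenue weighs more than consumer surplus, so an optimum pays no cash and charges one of the two valuations. In $e$, serving only the high type yields $3/2$ and serving both yields $1$. In $e'$ the corresponding values are $3/2$ and $2$. So the low type should be excluded in $e$ and served in $e'$.

Take any one-shot policy with an equilibrium that yields the optimal allocation in $e$. Doubling all prices and cash offers gives the same sales in $e'$. Appendix \ref{s:proofs2} shows that equilibrium payoffs are unchanged and that no deviation becomes more profitable. The policy therefore has an equilibrium in $e'$ that excludes the low type. No one-shot policy fully implements the second best in both economies.
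\end{example}

\subsubsection{The Buy-out Auction}

Call an economy \emph{regular} if $W^*$ is attained and equals the supremum of $W$ over acyclic IC-IR allocations with profit strictly above $\underline t$. This is a constraint qualification. It allows the budget to bind at the optimum, and it holds in both economies of Example \ref{e:oneshot}.

\begin{thm}\label{t:auction}
In any regular economy with identical intermediaries:
\begin{enumerate}[(i)]
\item every equilibrium of the buy-out auction attains $W^*$ and gives each intermediary zero net profit, with probability one;
\item an equilibrium exists if $\Theta$ is finite.
\end{enumerate}
If $\Theta$ is connected, both conclusions hold for the auction in which promises must be continuous.
\end{thm}

A rival can buy out the least satisfied fraction $\mu$ of agents by paying the $\mu$-quantile of their utilities, and it is reimbursed at the promised quantile. A profitable challenge therefore exists exactly when the promise is broken. This makes promises binding, and bidding pushes the score to the highest feasible level. Cream skimming does not arise, because the rival can offer only cash.

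\section{Extensions}\label{s:ext}

\paragraph{A monopolist and an imperfectly informed rival} The buy-out does not need exact common knowledge. Suppose a single intermediary has products and knows the economy. It either stays out at no cost, or announces a promise $Q$ and posts a menu. An outsider may challenge as in the auction. If there is no challenge, the intermediary is paid $\int_0^1Q$. This is the Loeb--Magat subsidy with self-assessed surplus.

The outsider may know nothing about costs. Assume only that, after any menu, its beliefs are concentrated on economies in which the menu's utility quantile function is uniformly within $\eta\ge0$ of the true one. Let $S^*$ be the largest sum of utilities and profits over IC-IR allocations, and suppose that an acyclic allocation attains it.

\begin{cor}\label{c:robust}
In every perfect Bayesian equilibrium, a challenge occurs with probability at most $\eta$, and absent a challenge total surplus is at least $S^*-2\eta$.
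\end{cor}

\paragraph{Richer contracts} The proof of Theorem \ref{t:auction}(i) uses a menu only through its profit and its distribution of utilities. It therefore applies to a continuum of goods and to contracts with many hidden terms, such as quality or waiting time. It suffices that no sale earn more than $B$, that each menu yield bounded utilities, and that $W^*$ be the supremum of $W$ over tie-free menus with profit above $\underline t$.

\section{Other Applications}\label{s:app}

\subsection{Health Insurance}

Let a patient's type specify a distribution over finitely many health states and a strictly increasing utility function over wealth in $\R$, jointly continuous in wealth and type. A plan pays indemnities in $[0,H]$ and charges a premium $y$. Its cash equivalent lies in $[-y,H-y]$, so our assumptions hold with $\beta(m)=m+H$. A cash offer is a payment for waiving coverage.

Li and Xing treat this market under constant absolute risk aversion and a known type distribution. By Corollary \ref{c:opt}, a government that knows only $H$ and observes only enrollment can implement its preferred acyclic allocation. Patients may differ in both risk and risk aversion, there may be wealth effects, and insurers may offer different plans.

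\subsection{Income Redistribution}

The hidden term $y$ need not be money, except for the null good. In a labor market, a product is a wage level and $y$ is the performance required for it. A cash offer pays a worker to stay out of work. Subject to the assumptions of Section \ref{s:setup}, Corollary \ref{c:opt} applies whether $y$ measures output or hours, and whether or not employers have monopsony power. The government needs to observe only how many workers accept each offer.

\section{Conclusion}\label{s:concl}

When two intermediaries know the market, a principal who sees only sales can control prices and learn the economy, up to a relabeling of prices. Neither adverse selection nor market power changes this conclusion.

The results have limits. Our policies are richer than those of Li and Xing, as Example \ref{e:oneshot} shows they must be. They require that offers remain binding during a challenge, that fines be enforceable off the equilibrium path, and that intermediaries not collude. Theorems \ref{t:main} and \ref{t:auction} also assume complete information among intermediaries, and subgame perfect implementation can be fragile to small departures from it (Aghion et al., 2012). Corollary \ref{c:robust} handles bounded errors in one important case. What can be implemented under general private information remains open.

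\appendix
\section{Omitted Proofs}\label{s:proofs}

\subsection{Preliminaries}

\begin{lem}\label{l:ties}
Fix a list $m$ and a ranking $\succ$.
\begin{enumerate}[(i)]
\item If optimal choices at $m$ produce the sales $D(m,\succ)$, then almost every agent chooses according to $\succ$. The list $m$ is tie-free if and only if $D(m,\cdot)$ is the same for all rankings.
\item Given two economies, there are lists $m^n\to m$ that offer the same products as $m$, have no zero coordinate and are tie-free in both economies, such that $(D,\Pi)(m^n)\to(D,\Pi)(m,\succ)$ in both.
\item If $m$ is tie-free and $m^n\to m$ with the same products offered, then sales and profits at $m^n$ converge to $(D,\Pi)(m)$, however ties are broken.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Number the options from the top of $\succ$ down. Sales determine the average number chosen. Choosing according to $\succ$ uniquely minimizes each agent's number among his optimal options. Equal averages therefore force equal choices almost everywhere. If ties have positive mass, $\succ$ and its reverse give different choices, and hence different sales. The converse is immediate.

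(ii) For a given type, the lists at which two options tie form a Lebesgue null set, because a product's utility is strictly monotone in its own coordinate. By Fubini's theorem, almost every list is tie-free in both economies.

Let $\Delta_k(\theta)$ be the change in the utility of option $k$ when $m$ is replaced by $m'$, with $\Delta=0$ for not buying. Let $O$ be the set of lists $m'$, offering the same products, such that $\Delta_k(\theta)>\Delta_l(\theta)$ for all available options $k\succ l$ and all types in both economies. By compactness, $O$ is open.

The set $O$ has points arbitrarily close to $m$. To see this, go down the products ranked above not buying. Raise each coordinate by so little that its largest utility gain is below the smallest gain of the preceding product. Then go up from the bottom through the products ranked below not buying. Lower each coordinate by so little that its largest loss is below the smallest loss of the preceding product.

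We may thus choose $m^n\to m$ in $O$, tie-free in both economies and without zero coordinates. Fix a type. For large $n$, only options optimal at $m$ can be optimal at $m^n$, and among these the highest-ranked is strictly best. Dominated convergence gives the claim.

(iii) Almost every type makes the same choice at $m^n$ as at $m$ once $n$ is large. Apply dominated convergence.
\end{proof}

Prices and reports are policed by the same device. In an \emph{objection game}, intermediaries $1,\dots,I$ move in turn. Each move is classified as honest or dishonest according to that move and the true economy, and an honest move is always available. Then, for $i=1,\dots,I$ in turn, $i$'s monitor may object to $i$'s move. The first objection leads to a \emph{trial}, which ends the game. If nobody objects, play enters a \emph{continuation}.

\begin{lem}\label{l:obj}
Suppose that for some $L>0$:
\begin{enumerate}[(a)]
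\item in every equilibrium of a continuation, payoffs are below $L$, and they are above $-L$ if all moves were honest;
\item in every equilibrium of a trial, everyone but the objector gets at most $-L$, and so does the objector if the accused was honest;
\item against a dishonest move, some objection gives the objector at least $L$ in every equilibrium of the trial.
\end{enumerate}
Then in every equilibrium, with probability one, all moves are honest and nobody objects.

Suppose also that equilibria of the trials and continuations can be selected so that:
\begin{enumerate}[(a)]
\setcounter{enumi}{3}
\item trial payoffs depend only on the accused, its move and the objection; every monitor that can object has a best objection; and honest profiles of moves lead to finitely many continuation payoff vectors.
\end{enumerate}
Then the selection extends to an equilibrium in which moves and objections are pure.
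\end{lem}

\begin{proof}
Suppose all moves are honest. Working backward through the monitors, passing yields more than $-L$ and objecting yields at most $-L$. So nobody objects, and everyone gets more than $-L$.

Suppose instead that $i$ is the first dishonest mover. An objection to an earlier mover gives everyone at most $-L$. If there is no such objection, $i$'s monitor can secure $L$ by (c). By passing it gets less than $L$, since it has no later turn to object. So it objects, and again $i$ gets at most $-L$.

Backward induction on $i$ now shows that, after honest predecessors, an honest move gives $i$ more than $-L$ and a dishonest move gives it at most $-L$. This proves the first claim.

For the second, fix a best objection as a function of the accused and its move. Solve the monitors' decisions backward, letting them pass when indifferent. If $i$ is the first dishonest mover, play ends no later than the turn of $i$'s monitor, and payoffs do not depend on the moves after $i$'s. Any such later move is therefore optimal. After honest predecessors, dishonest moves are worse than honest ones, and a best honest move exists by finiteness.
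\end{proof}

\subsection{Proofs of Section \ref{s:general}}

\begin{proof}[Proof of Lemma \ref{l:audit}]
Audited posting is an objection game in which a move is honest if all its prices are. Condition (a) is assumed. Consider a trial on product $k$, and put $g=\max\{\phi_k(y_k),0\}$. By continuity and full support, a cash offer $r<g$ cannot clear, while an offer $r>g$ must. The accused gets $-L-r$ by clearing, $-L-\tau$ by declining, and at most $-L-\tau-1$ by failing. So in every equilibrium it clears if $\tau>g$ and declines if $\tau<g$.

If $g=m_k$, no objection is upheld, which gives (b). If $g\ne m_k$, any $\tau$ strictly between them is upheld, which gives (c). Lemma \ref{l:obj} applies.
\end{proof}

For later use, select the following equilibrium of each price trial. Agents rank the cash offer first. The accused offers $g$ if $g\le\tau$ and declines otherwise. The objector's payoff is $\pm L$, so the first two requirements of (d) hold.

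\begin{proof}[Proof of Theorem \ref{t:main}, ``only if'' direction]
Let a policy implement $f$, and let $e$ and $e'$ be equivalent. Describe each posted price by its generosity. The policy then induces the same tree in both economies.

Suppose agents follow the same ranking in both economies after a given history. Among all offers of cash, only the highest-ranked of the largest can be taken. Agents treat it as they would a null-good product with the same amount and rank. The sales of every offer and the profits of every intermediary are therefore determined by $D$ and $\Pi$. They coincide in $e$ and $e'$, and so do the fees.

Hence the equilibrium in $e$ given by Definition \ref{d:impl}(ii) is also an equilibrium in $e'$, with the same sales and generosities. Definition \ref{d:impl}(i) gives $\hat m(e)=\hat m(e')$ and $\hat\nu(e)=\hat\nu(e')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}, ``if'' direction]
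Let $f$ be neutral. Put $b=\beta(M+1)$ and $L=2b+2$.

\medskip\noindent\textbf{Step 1.} \emph{Targets and their approximations.}
Fix an equivalence class in $\E$. Let $m^\infty$ and $\nu^\infty$ be its common target list and sales, and let $\succ$ be the ranking that supports the target of one member. Put $\Pi^\infty=\Pi(m^\infty,\succ)$. By Lemma \ref{l:ties}(i), in any member of the class, optimal choices at $m^\infty$ with sales $\nu^\infty$ produce the target allocation and the profits $\Pi^\infty$.

Take $m^n\to m^\infty$ from Lemma \ref{l:ties}(ii), with sales $\nu^n$ and profits $\Pi^n$. These lists are tie-free throughout the class by Lemma \ref{l:ties}(i). After discarding initial terms, every product offered by $m^n$ has positive sales and generosity in $(0,M+1]$. In particular $|\Pi^n_i|\le b$ for all $n\le\infty$.

\medskip\noindent\textbf{Step 2.} \emph{The policy.}
\begin{enumerate}
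\item Intermediary 1 announces $n\in\{1,2,\dots,\infty\}$.
\item Each intermediary $i$ in turn reports an economy $e_i\in\E$. Monitors may then object in turn, and the first objection leads to the trial of Step 3.
\item If nobody objects, the principal looks for $\bar e\in\E$ with $(D^{\bar e},\Pi^{\bar e}_i)=(D^{e_i},\Pi^{e_i}_i)$ for all $i$. If there is none, the game ends with no trade and no fees. Otherwise the class of $\bar e$ is unique, and its list $m^n$ is posted under audit at stake $L$.
\item If the prices stand, the market opens. If sales equal $\nu^n$, each $i$ pays $\Pi_i^n$, and intermediary 1 pays an additional $1/n$, where $1/\infty=0$. Otherwise everyone pays $B+1$.
\end{enumerate}
Payoffs in stage 4 are at most $2b$ at any prices, and at least $-2b-1$ at honest prices. By Lemma \ref{l:audit}, prices in stage 3 are honest and unopposed in every equilibrium, whatever was reported. So all equilibrium payoffs after unopposed reports lie in $(-L,L)$.

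Let $e$ be the true economy. Call $i$'s report \emph{honest} if $(D^{e_i},\Pi^{e_i}_i)=(D^e,\Pi^e_i)$. Stage 2 is then an objection game that satisfies (a).

\medskip\noindent\textbf{Step 3.} \emph{The trial of a report.}
For each possible report $e_i$, fix a countable set $T(e_i)$ of lists that are tie-free in $e_i$ and have positive generosity for each offered product. Choose it to be dense among the positive lists for each set of offered products. This is possible because almost every list is tie-free. Enumerate as $\ell=1,2,\dots$ the triples $(m,\gamma,\tau)\in T(e_i)\times\mathbb Q^K\times\mathbb Q$ for which
\[
\hat V=\Pi_i^{e_i}(m)+\gamma\cdot D^{e_i}(m)-\tau\neq0 .
\]
For each $\ell$, put $\bar m=\max\{0,\max_km_k\}$ and fix $\varepsilon_\ell\in(0,1]$ with
\[
\varepsilon_\ell\left(\beta(\bar m)+\|\gamma\|_\infty+|\tau|\right)\le2^{-\ell-1}.
\]

An objection names some $\ell$. The list $m$ is posted under audit at stake $L+2$. If the prices stand, the accused says ``open'' or ``close.'' After ``open,'' the market opens with probability $\varepsilon_\ell$, and in that event the accused receives $\gamma\cdot\nu-\tau$, where $\nu$ is realized sales. In all other cases the market stays closed. The objection is upheld if the accused says ``open'' while $\hat V<0$, or ``close'' while $\hat V>0$. The objector receives $L+2^{-\ell}$ if it is upheld and $-L-1+2^{-\ell}$ if not. Everyone else pays $L+1$.

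Trade and the bet add at most $2^{-\ell-1}$ to anyone's expected payoff. At honest prices they subtract at most that much. Lemma \ref{l:audit} therefore applies at stake $L+2$, and exactly the list $m$ is posted in every equilibrium of the trial. Everyone but the objector gets at most $-L$. The objector gets at least $L$ if the objection is upheld, and at most $-L$ if not.

The accused's fine does not depend on the verdict. Its gain from saying ``open'' is $\varepsilon_\ell V$, where $V$ is its true profit at $m$ plus $\gamma\cdot\nu-\tau$.

Suppose the report is honest. Then $m$ is tie-free in $e$ by Lemma \ref{l:ties}(i), so $V=\hat V$ and the objection is not upheld. This gives (b).

Suppose the report is dishonest. By Lemma \ref{l:ties}(ii), $(D,\Pi_i)$ differs between $e$ and $e_i$ at some list $m^\circ$ that is tie-free in both and has no zero coordinate. Nobody wants a product with negative generosity, so we may withdraw such products from $m^\circ$. Choose a rational $\gamma$ for which $\Pi_i+\gamma\cdot D$ at $m^\circ$ differs between the two economies. Choose a rational $\tau$ strictly between the two values. By Lemma \ref{l:ties}(iii), at any $m\in T(e_i)$ close enough to $m^\circ$, the numbers $V$ and $\hat V$ have strictly opposite signs, however agents break ties. The corresponding objection is upheld in every equilibrium. This gives (c).

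\medskip\noindent\textbf{Step 4.} \emph{Every equilibrium yields the target.}
By Lemmas \ref{l:obj} and \ref{l:audit}, after any $n$ all reports and prices are honest and unopposed. The principal thus selects the true class.

If $n<\infty$, the posted list is $m^n$. It is tie-free, so intermediary 1 gets exactly $-1/n$.

Let $n=\infty$. If sales differ from $\nu^\infty$, intermediary 1 gets at most $-1$. If they equal $\nu^\infty$, every offered product sells and so has nonnegative generosity. Honesty then implies that the posted list is $m^\infty$. By Step 1, the allocation is $f(e)$ and everyone gets zero.

Intermediary 1's equilibrium payoff is at least $\sup_{n<\infty}(-1/n)=0$. So with probability one, $n=\infty$ and sales equal $\nu^\infty$.

\medskip\noindent\textbf{Step 5.} \emph{An equilibrium exists.}
We verify (d) for each objection game, starting with the innermost. Price trials use the selection described after the proof of Lemma \ref{l:audit}.

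In stage 4, let agents follow the ranking $\succ$ of the selected class. Payoffs at honest prices depend only on which products with $m_k^n=0$ were posted with strictly negative generosity. So they take finitely many values, and stage 3 has an equilibrium. Select one for each class and each $n$. If the class is the true one and $n=\infty$, posting exactly $m^\infty$ gives everyone zero. Any other honest profile leaves an offered product unsold and gives everyone at most $-1$. By backward induction, $m^\infty$ is posted.

In the trial of a report, let agents follow a fixed ranking, and let the accused make an optimal binary choice. There is only one honest price profile, so the trial has an equilibrium. Select one for each accused, report and $\ell$. The objector's payoff is $L+\eta_\ell$ or $-L-1+\eta_\ell$, where $0<\eta_\ell\to0$. A best objection therefore exists. All honest profiles of reports lead to the same continuation, so stage 2 has an equilibrium after each $n$.

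Intermediary 1 gets $-1/n$ after each $n\le\infty$, so it chooses $n=\infty$. Agents follow a ranking after every history, as Definition \ref{d:impl}(ii) requires.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:opt}]
Fix $(m,\succ)$. Let $r_0$ be the larger of zero and the best cash amount in $m$, so that every agent has utility at least $r_0$. Fix $r\ge r_0$ and a product $k$ other than the null good. Consider the agents who choose $k$ and have utility above $r$. Their mass equals the demand for $k$ when a null-good product pays $r$ and is moved to the top of the ranking. Agents who take cash or buy nothing have utility $r_0$.

So $D$ and $(m,\succ)$ determine the joint distribution of options and utilities, and equivalent economies have the same optimal pairs $(m,\succ)$. Choosing one pair for each class gives a neutral rule. Apply Theorem \ref{t:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:ql}]
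Put $\bar v_k=\max_\theta v_k(\theta)$ and $w=v-\bar v$, so that product $k$ yields utility $w_k+m_k$. Offer all products but the null good, and rank not buying first. The mass who do not buy is $P(w_k\le-m_k\text{ for all offered }k)$. Hence $D$ determines the distribution of $w$. The converse is clear.

(i) By full support, $\bar v$ does not depend on $P$. The map $v$ is a homeomorphism onto its image, so $D$ determines $P$. Each class is then a singleton, and every rule is neutral.

(ii) A sale of good $x$ earns $-m_x-(c_x-\bar v_x)$. So the distribution of $w$ and the functions $h_x=\mathbb E[c_x-\bar v_x\mid w]$ determine $D$ and $\Pi$. Conversely, let intermediary 1 offer only $x$, ranked first, and let intermediary 2 offer the other non-null goods. Then
\begin{gather*}
\Pi_1=-m_xD_x-\mathbb E[h_x\mathbf 1_A],\\
A=\{w_x\ge-m_x,\ \ w_x-w_l\ge m_l-m_x\text{ for all offered }l\ne x\}.
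\end{gather*}
As $m$ varies, $A$ ranges over all closed upper orthants in the coordinates $w_x$ and $w_x-w_l$. A finite signed measure is determined by its values on these sets, so $h_x$ is determined almost everywhere. Two economies are therefore equivalent exactly when they share the distribution of $w$ and the functions $h_x$. This is the stated condition, with $b$ the difference between their vectors $\bar v$.
\end{proof}

\subsection{Proofs of Sections \ref{s:welfare} and \ref{s:ext}}\label{s:proofs2}

\begin{proof}[Completing Example \ref{e:oneshot}]
Fix the equilibrium in $e$. Let $A_i$ be the set of $i$'s actions that yield the optimal allocation with probability one against the others' strategies. Equilibrium actions lie in $A_i$ almost surely.

In $e'$, keep the messages and double all prices and cash offers. All utilities double, so agents can produce the same sales after every history, and fees are unchanged. Buyers of the good all pay the lowest available price, so they can be reassigned among its sellers without changing sales. If exactly one intermediary has acted outside its set $A_i$, fill its sales with high types first.

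Suppose an intermediary sells at price $2y$ in $e'$ to masses $a_H$ and $a_L$ of the two types. Its profit from the good exceeds its profit in $e$ by
\[
a_H(2y-10)+a_L(2y-6)-(a_H+a_L)(y-4)=a_H(y-6)+a_L(y-2).
\]
After an action in $A_i$, the good sells only to high types at $y=6$, and no positive cash is paid. The payoff is therefore unchanged.

Consider a unilateral deviation outside $A_i$. If $a_L=0$, the expression is nonpositive, since a sale requires $y\le6$. If $a_L>0$, then $y\le4$, all high types buy, and $a_H=1/2\ge a_L$. The expression is then at most $-2a_H+2a_L\le0$. Accepted cash offers cost weakly more in $e'$ than in $e$. So no deviation is profitable.
\end{proof}

For a menu $p$, let $U_p(\theta)$ be the resulting utility and let $q_p(s)=\inf\{r:P(U_p\le r)\ge s\}$ be its quantile function. For a fixed set of offered goods, $q_p$ is continuous in $p$ in the supremum norm. The menu \emph{keeps} a promise $Q$ if $q_p\ge Q$.

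\begin{proof}[Proof of Theorem \ref{t:auction}(i)]
\textbf{Step 1.} \emph{Promises are binding.}
Suppose $q_p(s)<Q(s)$ for some $s$. An offer $r$ strictly between these values attracts a mass $\mu\ge s$ and earns
\[
\mu(Q(\mu)-r)\ge s(Q(s)-r)>0 .
\]
So the monitor challenges, and the winner gets at most $-2$. This is worse than withdrawing. In equilibrium the winner therefore withdraws or keeps its promise.

Suppose the promise is kept. If an offer $r$ attracts $\mu>0$, then $\mu\le P(U_p\le r)$, so $r\ge q_p(\mu)\ge Q(\mu)$. No challenge is profitable, and losers get exactly zero. If $Q=q_p-\epsilon$ with $\epsilon>0$, every challenge makes a strict loss.

Hence, if $p$ is tie-free with profit $\Pi>\underline t$ and $\epsilon$ is small, the bid $(q_p-\epsilon,\Pi-\epsilon)$ earns at least $\epsilon$ whenever it wins. By regularity, Lemma \ref{l:ties}(ii) and continuity of $W$, such bids have scores arbitrarily close to $W^*$.

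\medskip\noindent\textbf{Step 2.} \emph{The winning score is at least $W^*$ almost surely.}
Give abstention the score $-\infty$. If the claim fails, there is $w<W^*$ such that all scores are below $w$ with positive probability. By Step 1, intermediaries 1 and 2 then have strictly positive equilibrium payoffs. A winner gets at most $\max\{B-\underline t,0\}$ and a loser gets zero. So there is $\delta>0$ such that almost every bid used by either of them wins with probability at least $\delta$.

Let $a\in[-\infty,\infty)$ be the essential infimum of intermediary 1's score. For every $w'>a$, intermediary 1 uses scores below $w'$. So intermediary 2's score is at most $w'$ with probability at least $\delta$. Letting $w'\downarrow a$, it is at most $a$ with probability at least $\delta$. But such scores never win, because ties favor intermediary 1. This is a contradiction.

\medskip\noindent\textbf{Step 3.} \emph{The outcome is second best.}
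Consider a winning bid with $W(Q,t)\ge W^*$. Suppose the winner keeps its promise, is not challenged and earns $\Pi>t$ before fees. Then $W(q_p,\Pi)>W(Q,t)\ge W^*$, which is impossible. So the winner gets at most zero, and strictly less after a withdrawal or a challenge.

Abstention secures zero. Thus, almost surely, the promise is kept, there is no challenge, and $\Pi=t$. Welfare is $W(q_p,t)\ge W(Q,t)\ge W^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:auction}(ii) and the connected case]
If $\Theta$ is connected, the distribution of $U_p$ has an interval as its support, so $q_p$ is continuous. The bids used in part (i) are then admissible, and that proof applies. We construct an equilibrium backward in both cases.

\emph{The monitor.} It passes if the promise is kept. Otherwise it chooses $\mu\in(0,1]$ to maximize $\mu(Q(\mu)-q_p(\mu))$ and offers $r=q_p(\mu)$. Indifferent agents split so that exactly $\mu$ accept, which is possible because $P(U_p<r)\le\mu\le P(U_p\le r)$. No offer does better, since attracting a mass $\mu'$ costs at least $q_p(\mu')$ per agent.

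The maximum exists. If $\Theta$ is finite, $q_p$ is constant on each of finitely many intervals $(s,s']$, and the positive part of the objective is nondecreasing on each. In the connected case, the objective is continuous, is positive somewhere, and tends to zero as $\mu\downarrow0$.

\emph{The winner.} Absent a challenge, let agents break ties so as to maximize its profit, and call that profit $\bar\Pi(p)$. Each type's contribution is upper semicontinuous in $p$ and at most $B$. By Fatou's lemma, $\bar\Pi$ is upper semicontinuous.

Describe menus by generosities in $[-1,\infty)$, where $-1$ amounts to not offering the good. The menus that keep $Q$ form a closed set, and it is nonempty because the winner can offer cash. If some generosity tends to infinity, all utilities do so uniformly. The prices of all chosen goods then tend to $-\infty$, and so does $\bar\Pi$. Both uniform limits follow from monotonicity and compactness of $\Theta$. So a best promise-keeping menu exists. The winner posts it or withdraws, whichever is better.

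\emph{The bids.} Let everyone bid the quantile function and profit of a second-best allocation. All get zero. A deviation that loses yields zero. A deviation that wins has a score of at least $W^*$, so by Step 3 it yields at most zero.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:robust}]
Apply Step 1 above in each economy that the outsider considers possible. If $Q(s)>q_p(s)+\eta$ for some $s$, a single offer is profitable in all of them, so there is a challenge. The intermediary would do better to stay out. If $Q=q_p-\eta-\epsilon$ with $\epsilon>0$, every challenge loses in all of them, so there is none. By Lemma \ref{l:ties}(ii), the intermediary's equilibrium payoff is therefore at least $\max\{0,S^*-\eta\}$.

If it stays out, then $S^*\le\eta$ and the claim holds. Otherwise it chooses $Q\le q_p+\eta$. Let $S\le S^*$ be the total surplus from its menu absent a challenge, and let $\rho$ be the probability of a challenge. Then
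\[
(1-\rho)(S+\eta)-2\rho\ \ge\ \max\{0,S^*-\eta\}.
\]
It follows that $S+\eta\ge S^*-\eta$ and that $\rho(S^*+\eta+2)\le2\eta$. Since $S^*\ge0$, we have $\rho\le\eta$.
\end{proof}

\end{document}
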